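\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\lp}[2]{\Vert #1 \Vert_{#2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[A short proof of global regularity for NLW]
{A Short Proof of Global Regularity for General Non-Linear Wave Equations
in $(6+1)$ and Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sterbenz's theorem that systems built from the
equations $\Box\phi=\phi\,D\phi$ and $\Box\phi=|D\phi|^2$ are globally well
posed and scatter in $n\geqslant 6$ space dimensions, for data which are small
in the critical Besov space $\dot B^{s_c,1}$. The modulation and angular
decompositions of the original argument are replaced by $L^2$ norms on spatial
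cubes and one integration by parts in time. The only dispersive input is the
pointwise bound for the frequency localized wave kernel.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the small data Cauchy problem
\begin{equation}\label{system}
  \Box\phi=\mathcal N(\phi,D\phi),\qquad \phi[0]=\ff=(f,g),
\end{equation}
on $\R^{1+n}$. Here $\Box=-\partial_t^2+\Delta$, $D=(\partial_t,\nabla)$, and
$\phi[t]=(\phi(t),\partial_t\phi(t))$. The systems we treat are the schematic
Yang--Mills, wave maps and Maxwell--Dirac equations:
\begin{gather}
  \Box A=A\,DA+A^3, \tag{YM}\\
  \Box\phi=|D\phi|^2, \tag{WM}\\
  \Box u=A\,Du,\qquad \Box A=|Du|^2. \tag{MD}
\end{gather}
The unknowns may be vector valued, and each product stands for an arbitrary
real multilinear expression with constant coefficients. No null structure is
assumed. The systems are invariant under
$\phi\mapsto\lambda^\sigma\phi(\lambda\,\cdot)$ with $\sigma=1$, $\sigma=0$ and
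$\sigma=(\frac12,1)$ respectively, so the critical regularity is
$s_c=\frac n2-\sigma$. We measure data in the spaces
\[
  \cB^s=\dot B^{s,1}\times\dot B^{s-1,1},\qquad
  \cH^s=\dot H^s\times\dot H^{s-1}.
\]
For (MD) the exponent is a vector and norms are taken componentwise.

In low dimensions, Lindblad's examples \cite{L} rule out a general theory at
the critical regularity. For $n\geqslant5$, Tataru \cite{T5} obtained local
well-posedness at every regularity above the critical one. He also solved the
true wave maps equation globally for small data in $\dot B^{n/2,1}$
\cite{Twm}, and Candy and Herr \cite{CH} later gave a different proof. Both of
these arguments use the null form in that equation. For generic
non-linearities the critical problem was solved by Sterbenz, for $n\geqslant6$
in \cite{S1}, and with additional angular regularity for $n=4$ in \cite{S2}.
We reprove the two theorems of \cite{S1}.

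\begin{thm}[Global well-posedness]\label{WP}
Let $n\geqslant6$. For each of the systems \textup{(YM), (WM), (MD)} there are
constants $\epsilon_0,C>0$ such that the following holds whenever
$\lp{\ff}{\cB^{s_c}}\leqslant\epsilon_0$.
\begin{enumerate}
\item There is a global solution $\psi$ of \eqref{system} with
$\psi[\,\cdot\,]\in C(\R;\cB^{s_c})$ and
\[
  \sup_t\lp{\psi[t]}{\cB^{s_c}}\leqslant C\lp{\ff}{\cB^{s_c}}.
\]
The map $\ff\mapsto\psi$ is Lipschitz in these norms.
\item There are smooth data $\ff_j\to\ff$ in $\cB^{s_c}$ which have unique
smooth global solutions. For every sequence of smooth solutions $\psi_j$ whose
data converge to $\ff$ in $\cB^{s_c}$, one has
$\sup_t\lp{\psi_j[t]-\psi[t]}{\cB^{s_c}}\to0$. Thus $\psi$ is the only limit of
solutions with regularized data.
\item If also $\ff\in\cH^s$, where $s=s_c+\delta$ for a number $\delta>0$,
then $\psi[\,\cdot\,]\in C(\R;\cH^s)$ and
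\[
  \sup_t\lp{\psi[t]}{\cH^s}\leqslant C_s\lp{\ff}{\cH^s}.
\]
The threshold $\epsilon_0$ does not depend on $s$.
\end{enumerate}
\end{thm}

\begin{thm}[Scattering]\label{scat}
In the same setting there are solutions $\psi^\pm$ of $\Box\psi^\pm=0$, with
data in $\cB^{s_c}$, such that
\[
  \lim_{t\to\pm\infty}\lp{\psi[t]-\psi^\pm[t]}{\cB^{s_c}}=0.
\]
If $\ff\in\cH^s$ as in \textup{(3)}, then the data of $\psi^\pm$ lie in $\cH^s$
and the convergence also holds in $\cH^s$.
\end{thm}

The difficulty lies in the product of a wave $u$ of frequency $\mu$ and a wave
$v$ of frequency $\lambda\gg\mu$. The available $L^1(L^2)$ bound for this
product is too large by a factor $(\lambda/\mu)^{1/2}$. The argument of
\cite{S1}, which is the only earlier proof we know, works in the sum of an
$X^{s,b}$ space and a Duhamel space, intersected with an $L^1(L^\infty)$ norm on
angular blocks. The product is split into five terms according to distances
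from the light cone. These are estimated with three angular decomposition
lemmas and the endpoint Strichartz estimate of \cite{KT}. A second scale of
spaces carries the higher regularity.

We replace this machinery by three observations. Take $\mu=1$.
\begin{itemize}
\item The part of $uv$ on which the resonance function has size $R^{-2}$ is
controlled by $R^{-(n-1)/2}$ times the largest $L^2$ norm of $u$ on a cube of
side $R$. This is a weighted Cauchy--Schwarz inequality and needs no sectors.
One integration by parts in time then treats all modulations and all signs
together.
\item The integration by parts calls for an $L^1_t$ bound on the forcing term
of $u$, again on cubes. For a product, this bound follows from H\"older's
inequality, with no use of oscillation.
\item Higher regularity can be read off from the Taylor series of the solution
map, so only the critical estimate has to be proved.
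\end{itemize}

Several ingredients are borrowed. The cube norms and their Strichartz estimate
are due to Tao \cite{Tao}. They were applied to bilinear estimates by
Klainerman, Rodnianski and Tao \cite{KRT}, as a physical space form of the
improved estimates of Klainerman and Tataru \cite{KlT}. Our norms $V$ and $V^*$
are an elementary substitute for the $U^2$--$V^2$ duality of \cite{KoT,HHK},
which is also the framework of \cite{CH}. The integration by parts is a normal
form in the sense of Shatah \cite{Sh}. The idea of carrying an auxiliary $L^1_t$
norm for the low frequency factor comes from \cite{T5,S1}. Power series for the
solution map are a standard tool; see for instance \cite{BT}. Apart from
textbook facts and the kernel bound \eqref{kernel}, everything we use is proved
below.

\section{Preliminary Notation}

Implicit constants depend only on $n$, the system, and the regularity exponents
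in use, unless indicated otherwise. After separating real and imaginary parts,
$\mathcal N$ is a real polynomial. We then allow its arguments to be complex.
The iteration below takes real data to real solutions.

The letters $\kappa,\lambda,\mu,r,R$ denote elements of $2^{\mathbb Z}$. Fix a
smooth even function $\varphi:\R\to[0,1]$ which equals $1$ on $[-1,1]$ and is
supported in $[-2,2]$. Set $P_{\leqslant\Lambda}=\varphi(|\nabla|/\Lambda)$ for
$\Lambda>0$, and $P_\lambda=P_{\leqslant\lambda}-P_{\leqslant\lambda/2}$. A
function \emph{has frequency $\lambda$} if its spatial Fourier transform is
supported in $\lambda/2\leqslant|\xi|\leqslant2\lambda$. We also fix a smooth,
real, radial function $\chi$ which equals $1$ for
$\frac12\leqslant|\xi|\leqslant2$ and is supported in
$\frac14\leqslant|\xi|\leqslant4$.

For $0\leqslant s\leqslant\frac n2$, the space $\dot B^{s,1}$ consists of the
$f=\sum_\lambda P_\lambda f$ with finite norm
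$\sum_\lambda\lambda^s\lp{P_\lambda f}{L^2}$. It is a Banach space, and by
Bernstein's inequality it embeds in $L^p$ for $\frac np=\frac n2-s$. In mixed
norms such as $L^q(L^2)$ the outer variable is $t\in\R$. We write
$\langle F,w\rangle=\iint F\overline w\,dx\,dt$.

Let $W\ff$ be the free wave with data $\ff$, and let $\Box^{-1}F$ be the
solution of $\Box\phi=F$ with $\phi[0]=0$. Put
\[
  U_\pm(t)=e^{\pm it|\nabla|},\qquad L_\pm=\partial_t\mp i|\nabla|,\qquad
  I_\pm F(t)=\int_0^tU_\pm(t-\tau)F(\tau)\,d\tau .
\]
For frequency localized inputs we have
\begin{equation}\label{half}
\begin{gathered}
  W\ff=\tfrac12\sum_\pm U_\pm(t)\big(f\mp i|\nabla|^{-1}g\big),\\
  \Box^{-1}F=\tfrac i2|\nabla|^{-1}(I_+-I_-)F,\qquad
  \partial_t\Box^{-1}F=-\tfrac12(I_++I_-)F.
\end{gathered}
\end{equation}
Throughout, $n\geqslant6$ and $\nu=\frac n2-1$.

\section{Multipliers and Function Spaces}

With $Q$ running over the dyadic cubes of side $r$ in $\R^n$, define
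\[
  \lp{f}{\ell^p_r}=\Big(\sum_Q\lp{f}{L^2(Q)}^p\Big)^{1/p},
\]
with a supremum when $p=\infty$. These norms decrease in $p$, and
$\ell^2_r=L^2$. For measurable $z,v:\R\to L^2$ set
\begin{gather*}
  \lp{z}{V}=\lp{z}{L^\infty(L^2)}
  +\sup_{h>0}h^{-1/2}\lp{z(\cdot+h)-z}{L^2(L^2)},\\
  \lp{v}{V_\pm}=\lp{U_\pm(-t)v(t)}{V}.
\end{gather*}
A forcing term $F\in L^1(L^2)$ will be measured in the two norms
\begin{align}
  \lp{F}{V^*}&=\max_\pm\ \sup\big\{|\langle F,w\rangle|:\
  \lp{w}{V_\pm}\leqslant1,\ w\text{ compactly supported in }t\big\},\\
  \lp{F}{K_\lambda}&=\sum_{r\geqslant1/\lambda}(\lambda r)^{-1/2}
  \lp{F}{L^1(\ell^\infty_r)} .
\end{align}
Both are weaker than $L^1(L^2)$:
\begin{equation}\label{L1L2}
  \lp{F}{N_\lambda}:=\lp{F}{V^*}+\lp{F}{K_\lambda}\lesssim\lp{F}{L^1(L^2)}.
\end{equation}

An \emph{atom} of frequency $\lambda$ and sign $\pm$ is a function
$u=U_\pm(t)f+I_\pm F$, where $f\in L^2$ and $F\in L^1(L^2)$ have frequency
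$\lambda$. Thus $f=u(0)$ and $F=L_\pm u$. The norm of the atom is
\[
  \lp{u}{\lambda}=\lp{f}{L^2}+\lp{F}{N_\lambda}.
\]
The size of $F$ in $L^1(L^2)$ will never be used. The rescaling
$u\mapsto\mu^{-n/2}u(t/\mu,x/\mu)$ takes atoms of frequency $\lambda$ to atoms
of frequency $\lambda/\mu$. It preserves their norms, and also the norms
$V_\pm$.

\begin{lem}[Linear multipliers]\label{linear}
Spatial convolution with $k\in L^1$ is bounded on $N_\lambda$, with norm
$O(\lp{k}{L^1})$. If $f$ has frequency $\mu$ and $Q$ runs over the dyadic cubes
of side $1/\mu$, then
\begin{equation}\label{bernstein}
  \Big(\sum_Q\lp{f}{L^\infty(Q)}^4\Big)^{1/4}
  \lesssim\mu^{n/2}\lp{f}{\ell^4_{1/\mu}}.
\end{equation}
\end{lem}

\begin{proof}
Spatial translations are uniformly bounded on $\ell^\infty_r$, which gives the
bound on $K_\lambda$. Bounded Fourier multipliers act boundedly on $V_\pm$, and
hence on $V^*$. For \eqref{bernstein}, rescale to $\mu=1$. Then
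$f=\check\chi*f$, so
\[
  \lp{f}{L^\infty(Q)}\lesssim\sum_{Q'}
  \big(1+\operatorname{dist}(Q,Q')\big)^{-n-1}\lp{f}{L^2(Q')},
\]
and Young's inequality applies.
\end{proof}

For $f,g\in L^2$ with bounded Fourier support, define
\[
  T_m(f,g)(x)=(2\pi)^{-2n}\iint e^{ix\cdot(\eta+\xi)}\,m(\eta,\xi)\,
  \widehat f(\eta)\,\widehat g(\xi)\,d\eta\,d\xi ,
\]
so that $T_1(f,g)=fg$. The next lemma takes the place of all angular
decompositions. It requires no smoothness in $\xi$.

\begin{lem}[Bilinear multipliers]\label{bilinear}
Suppose that $\lp{\partial_\eta^\alpha m(\cdot,\xi)}{L^2}\leqslant
MR^{|\alpha|}$ for all $\xi$ and all $|\alpha|\leqslant n$. Then
\[
  \lp{T_m(f,g)}{L^2}\lesssim M\lp{f}{\ell^\infty_R}\lp{g}{L^2}.
\]
\end{lem}

\begin{proof}
Let $k(y,\xi)$ be the inverse Fourier transform of $m$ in $\eta$, and define
$g_y$ by $\widehat{g_y}(\xi)=k(y,\xi)\widehat g(\xi)$. Then
$T_m(f,g)(x)=\int f(x-y)g_y(x)\,dy$. Let $\rho(y)=(1+|y|^2/R^2)^n$. Summing over
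cubes of side $R$ gives
$\int|f(x-y)|^2\rho(y)^{-1}dy\lesssim\lp{f}{\ell^\infty_R}^2$ for every $x$. By
Cauchy--Schwarz in $y$ and Plancherel's theorem in $x$,
\begin{align*}
  \lp{T_m(f,g)}{L^2}^2
  &\lesssim\lp{f}{\ell^\infty_R}^2\int\rho(y)\lp{g_y}{L^2}^2\,dy\\
  &\lesssim\lp{f}{\ell^\infty_R}^2\lp{g}{L^2}^2\,
  \sup_\xi\int\rho(y)|k(y,\xi)|^2\,dy .
\end{align*}
The last integral is $O(M^2)$ by Plancherel's theorem in $y$.
\end{proof}

\section{Strichartz Estimates}

We start from the standard stationary phase bound (see, e.g.,
\cite[Section 3]{Tao})
\begin{equation}\label{kernel}
  \Big|\int e^{ix\cdot\xi\pm it|\xi|}\chi(\xi)^2\,d\xi\Big|
  \lesssim|t|^{-\frac{n-1}2}\big(1+\big||x|-|t|\big|\big)^{-2}.
\end{equation}
The following is a non-endpoint case of Tao's two-scale estimate. We include
its short proof.

\begin{lem}[Strichartz estimate on cubes]\label{str}
If $f$ has frequency $\lambda$, then for every $r$,
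\[
  \lp{U_\pm(t)f}{L^2(\ell^4_r)}\lesssim\lambda^{1/2}r\,\lp{f}{L^2}.
\]
\end{lem}

\begin{proof}
Rescale to $\lambda=1$ and let $S(t)$ be the multiplier with symbol
$e^{\pm it|\xi|}\chi(\xi)$. We show that $S:L^2\to L^2(\ell^4_r)$ has norm
$O(r)$. A sphere meets a cube of side $r$ in a set of area $O(r^{n-1})$. So the
integral of \eqref{kernel} over any such cube is
$O\big((r^2/|t|)^{(n-1)/2}\big)$. Schur's test on each pair of cubes gives
\[
  \lp{S(t)S(\tau)^*}{\ell^1_r\to\ell^\infty_r}
  \lesssim\big(r^2/|t-\tau|\big)^{\frac{n-1}2}.
\]
This operator is also bounded on $L^2$, and
$\ell^{4/3}_r\subset L^2\subset\ell^4_r$. By interpolation,
\[
  \lp{S(t)S(\tau)^*}{\ell^{4/3}_r\to\ell^4_r}
  \lesssim\big(1+|t-\tau|/r^2\big)^{-\frac{n-1}4}.
\]
Since $n\geqslant6$, the right side has integral $O(r^2)$ in $t$. Young's
inequality and the $TT^*$ argument complete the proof.
\end{proof}

\begin{lem}[Estimates for atoms]\label{atoms}
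If $u$ is an atom of frequency $\lambda$ and sign $\pm$, then for every $r$,
\[
  \lp{u}{V_\pm}\lesssim\lp{u}{\lambda},\qquad
  \lp{u}{L^2(\ell^4_r)}\lesssim\lambda^{1/2}r\,\lp{u}{\lambda}.
\]
\end{lem}

\begin{proof}
By rescaling and Lemma \ref{str}, we may assume that $\lambda=1$ and
$u=I_\pm F$ with $\lp{F}{V^*}\leqslant1$. Put $\tilde F(t)=U_\pm(-t)F(t)$ and
$\tilde u(t)=\int_0^t\tilde F$, so that $u(t)=U_\pm(t)\tilde u(t)=S(t)\tilde
u(t)$. We know that $|\langle\tilde F,z\rangle|\leqslant\lp{z}{V}$ for every
$z$ with compact support in time. We make three choices of $z$. In the last
two, $H$ is a test function with compact support in time.

First let $z=\mathbf 1_Jg$, where $J$ is a bounded interval and $g\in L^2$.
Then $\lp{z}{V}\leqslant3\lp{g}{L^2}$. Hence $\lp{\tilde u(t)}{L^2}\leqslant3$
for all $t$.

Next let $\lp{H}{L^2(L^2)}\leqslant1$. Then
$\langle\tilde u(\cdot+h)-\tilde u,H\rangle=\langle\tilde F,z\rangle$ with
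$z(\tau)=\int_{\tau-h}^\tau H\,dt$. This function satisfies
\[
  \lp{z}{L^\infty(L^2)}\leqslant h^{1/2},\qquad
  \lp{z}{L^2(L^2)}\leqslant h,\qquad \lp{z'}{L^2(L^2)}\leqslant2.
\]
Therefore $\lp{z(\cdot+k)-z}{L^2(L^2)}\leqslant2\min(h,k)\leqslant2(hk)^{1/2}$,
and $\lp{z}{V}\leqslant3h^{1/2}$. This proves the first estimate.

Finally let $\lp{H}{L^2(\ell^{4/3}_r)}\leqslant1$. Then
$\langle u,H\rangle=\langle\tilde F,z\rangle$ for the compactly supported
function
\[
  z(\tau)=\int_\tau^\infty S(t)^*H(t)\,dt
  -\mathbf 1_{\tau<0}\int_\R S(t)^*H(t)\,dt .
\]
The dual of the bound for $S$ gives, for every interval $J$,
\[
  \Big\Vert\int_JS(t)^*H(t)\,dt\Big\Vert_{L^2}^2
  \lesssim r^2\int_J\lp{H(t)}{\ell^{4/3}_r}^2\,dt .
\]
So both terms of $z$ are $O(r)$ in $L^\infty(L^2)$. Taking $J=[\tau,\tau+h]$ and
integrating in $\tau$ shows that the first term is $O(r)$ in $V$. The second is
a step function with one jump, so it too is $O(r)$ in $V$. This proves the
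second estimate.
\end{proof}

\section{Structure of the Iteration Spaces and Scattering}

For $0\leqslant s\leqslant\frac n2$, let $X^s$ be the space of countable sums
$u=\sum_ju_j$ of atoms, of any signs and frequencies $\lambda_j$, with
$\sum_j\lambda_j^s\lp{u_j}{\lambda_j}<\infty$. The norm of $u$ is the infimum of
this quantity over all representations. By Lemma \ref{atoms} such a series
converges absolutely in $C_b(\R;\dot B^{s,1})$, and $X^s$ embeds in that space.

For $1\leqslant s\leqslant\frac n2$, the iteration space $G^s$ consists of the
functions
\begin{equation}\label{Gs}
  \phi=W\ff+\sum_j\Box^{-1}P_{\kappa_j}F_j,\qquad F_j\in L^1(L^2),
\end{equation}
for which
$\lp{\ff}{\cB^s}+\sum_j\kappa_j^{s-1}\lp{F_j}{N_{\kappa_j}}$ is finite. Again
the norm is the infimum over all representations.

\begin{lem}[Structure of $G^s$]\label{structure}
The series \eqref{Gs} converges, together with its time derivative, in
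$C_b(\R;\cB^s)$. The space $G^s$ is a Banach space, and
\[
  \sup_t\lp{\phi[t]}{\cB^s}\lesssim\lp{\phi}{X^s}+\lp{D\phi}{X^{s-1}}
  \lesssim\lp{\phi}{G^s}.
\]
\end{lem}

\begin{proof}
The operators $P_\kappa$, $\kappa|\nabla|^{-1}P_\kappa$ and
$\nabla|\nabla|^{-1}P_\kappa$ have kernels bounded in $L^1$. By \eqref{half} and
Lemma \ref{linear}, the function $\kappa\,\Box^{-1}P_\kappa F$ and each
component of $D\Box^{-1}P_\kappa F$ is a sum of two atoms of frequency $\kappa$
and norm $O(\lp{F}{N_\kappa})$. The terms $WP_\lambda\ff$ are treated in the
same way. This gives the convergence and the estimates. Every absolutely
convergent series in $G^s$ converges, as one sees by concatenating
representations of its terms. So $G^s$ is complete.
\end{proof}

As in \cite{S1}, scattering is a property of the space itself.

\begin{lem}[Scattering in $G^s$]\label{Gscat}
For each $\phi\in G^s$ there are $\ff^\pm\in\cB^s$ such that
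$\lp{\phi[t]-(W\ff^\pm)[t]}{\cB^s}\to0$ as $t\to\pm\infty$.
\end{lem}

\begin{proof}
The free flow $\mathbf W(t):\ff\mapsto(W\ff)[t]$ is a uniformly bounded group on
$\cB^s$. We must show that $\mathbf W(-t)\phi[t]$ has limits at $\pm\infty$.
For $\phi=W\ff$ this function is constant. For $\phi=\Box^{-1}P_\kappa F$ it
equals $-\int_0^t\mathbf W(-\tau)(0,P_\kappa F(\tau))\,d\tau$, and the integrand
lies in $L^1(\R;\cB^s)$. The existence of limits passes to the uniformly
convergent series \eqref{Gs}.
\end{proof}

\section{Inductive Estimates I}

We solve \eqref{system} in the form
\begin{equation}\label{integral}
  \phi=W\ff+\Box^{-1}\mathcal N(\phi,D\phi).
\end{equation}
Everything follows from the next result. Recall that
$\nu=\frac n2-1\geqslant2$.

\begin{thm}[The division problem]\label{division}
Let $a,b\leqslant\nu$ and $c=a+b-\nu>0$. Then
\begin{align}
  \lp{\Box^{-1}(uv)}{G^{c+1}}&\lesssim\lp{u}{X^a}\lp{v}{X^b},\label{quad}\\
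  \lp{\Box^{-1}(u_0uv)}{G^\nu}&\lesssim
  \lp{u_0}{X^\nu}\lp{u}{X^\nu}\lp{v}{X^\nu}.\label{cubic}
\end{align}
\end{thm}

\begin{proof}[Proof of Theorems \ref{WP} and \ref{scat}, assuming Theorem
\ref{division}]
\emph{Existence.} Apply \eqref{quad} with $(a,b)=(\nu,\nu-1)$ for (YM), with
$(\nu,\nu)$ for (WM), and with $(\nu,\nu-\frac12)$ and
$(\nu-\frac12,\nu-\frac12)$ for the two equations of (MD). Together with
\eqref{cubic} and Lemma \ref{structure}, this shows that
$\Box^{-1}\mathcal N(\phi,D\phi)$ is given by bounded bilinear and trilinear
maps on $G^{s_c}$.

By the contraction principle there is $\epsilon_0>0$ such that the Picard
iterates of \eqref{integral} converge in $G^{s_c}$, uniformly for
$\lp{\ff}{\cB^{s_c}}\leqslant6\epsilon_0$. The limit $\psi=\Psi(\ff)$ is
Lipschitz in $\ff$, and $\Psi(0)=0$. Lemmas \ref{structure} and \ref{Gscat} give
part (1) of Theorem \ref{WP} and scattering in $\cB^{s_c}$. In the rest of the
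proof we allow all data of norm at most $2\epsilon_0$.

\emph{Higher regularity.} The iterates are polynomials in the data. Hence
$z\mapsto\Psi(z\ff)$ is holomorphic for $|z|<3$, with an expansion
$\sum_{k\geqslant1}z^k\Psi_k(\ff)$. Cauchy's formula on $|z|=2$ and the
Lipschitz bound give
\begin{equation}\label{cauchy}
  \lp{\Psi_k(\ff)-\Psi_k(\ff')}{G^{s_c}}
  \lesssim2^{-k}\lp{\ff-\ff'}{\cB^{s_c}}.
\end{equation}
If $\ff'$ has Fourier support in $|\xi|\leqslant\Lambda$, then $\Psi_k(\ff')$ has
Fourier support in $|\xi|\leqslant k\Lambda$. This follows by induction on $k$,
comparing powers of $z$ in \eqref{integral}. In particular
$P_\lambda\Psi_k(\ff')=0$ for $\ff'=P_{\leqslant\lambda/(8k)}\ff$, and this
cutoff does not increase the norm of the data. So \eqref{cauchy} implies
\[
  e_\lambda:=\sup_t\lp{P_\lambda\psi[t]}{\cB^{s_c}}
  \lesssim\sum_{k\geqslant1}2^{-k}\sum_{\mu\geqslant\lambda/(16k)}
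  \lp{P_\mu\ff}{\cB^{s_c}} .
\]
Multiply by $\lambda^\delta$ and apply Young's inequality on
$\ell^2(2^{\mathbb Z})$. With $s=s_c+\delta$ we obtain
\[
  \Big(\sum_\lambda\lambda^{2\delta}e_\lambda^2\Big)^{1/2}
  \lesssim_\delta\sum_{k\geqslant1}2^{-k}k^\delta\,\lp{\ff}{\cH^s}
  \lesssim_\delta\lp{\ff}{\cH^s}.
\]
This gives the bound in part (3). It also shows that
$\sum_\lambda P_\lambda\psi[t]$ converges in $\cH^s$ uniformly in $t$. Each term
is continuous and scatters in $\cH^s$, because it does so in $\cB^{s_c}$.
Therefore the same is true of the sum. This completes the proof of part (3) and
of Theorem \ref{scat}.

\emph{Uniqueness.} The data $\ff_j=P_{\leqslant j}\ff$ converge to $\ff$ in
$\cB^{s_c}$ and lie in $\cH^{s_c+\delta}$ for every $\delta>0$. By part (3) and
the equation, $\Psi(\ff_j)$ is smooth. Since $\Psi$ is Lipschitz, part (2) now
follows from this claim: any smooth solution $\phi$ whose data $\ff$ have norm
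at most $2\epsilon_0$ equals $\Psi(\ff)$.

The claim is the classical local stability of smooth solutions. Fix $T>0$ and
an integer $k>n/2$. For $|t|\leqslant T$, let $E_j(t)$ be the
$H^{k+1}\times H^k$ norm of $(\Psi(\ff_j)-\phi)[t]$ on the ball $|x|<2T-|t|$.
The energy inequality on cones and the algebra property of $H^k$ give
\[
  E_j(t)\lesssim_{\phi,T}E_j(0)+\Big|\int_0^t(E_j+E_j^3)\,d\tau\Big| .
\]
Since $\ff$ is now smooth, $\ff_j\to\ff$ in $C^\infty_{\mathrm{loc}}$, and so
$E_j(0)\to0$. Gronwall's inequality and a continuity argument show that
$E_j\to0$ on $[-T,T]$. As $\Psi(\ff_j)\to\Psi(\ff)$ and $T$ is arbitrary,
$\phi=\Psi(\ff)$.
\end{proof}

Theorem \ref{division} in turn reduces to three bounds for a product of two
atoms.

\begin{prop}\label{dyadic}
Let $u$ and $v$ be atoms of norm at most one, with frequencies
$\mu\leqslant\lambda$ respectively. Then
\begin{align}
  \lp{uv}{L^1(L^2)}&\lesssim\mu^\nu(\lambda/\mu)^{1/2},\label{estL}\\
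  \lp{uv}{K_\kappa}&\lesssim\mu^\nu\qquad\text{if }\kappa\sim\lambda,
  \label{estK}\\
  \lp{uv}{V^*}&\lesssim\mu^\nu\qquad\text{if }\lambda\geqslant32\mu.
  \label{estV}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem \ref{division}, assuming Proposition
\ref{dyadic}]
An atomic series in $X^s$ converges absolutely in $C_b(\R;L^p)$, where
$\frac np=\frac n2-s$. By H\"older's inequality, the products may therefore be
expanded term by term. So it suffices to treat atoms of norm one. By symmetry
we may order their frequencies as in the proposition.

The projection $P_\kappa(uv)$ vanishes unless $\kappa\lesssim\lambda$. If
$\lambda\geqslant32\mu$, it vanishes unless $\kappa\sim\lambda$. For all the
remaining $\kappa$ we have $\lp{uv}{N_\kappa}\lesssim\mu^\nu$. This follows from
\eqref{L1L2} and \eqref{estL} when $\lambda<32\mu$, and from \eqref{estK} and
\eqref{estV} otherwise. Since $c>0$ and $a\leqslant\nu$,
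\[
  \lp{\Box^{-1}(uv)}{G^{c+1}}
  \lesssim\sum_{\kappa\lesssim\lambda}\kappa^c\mu^\nu
  \lesssim\lambda^c\mu^\nu
  =(\mu/\lambda)^{\nu-a}\mu^a\lambda^b\leqslant\mu^a\lambda^b .
\]
This is \eqref{quad}.

For \eqref{cubic}, let $u_0$ have frequency $\mu_0\leqslant\mu$. Bernstein's
inequality gives $\lp{u_0}{L^\infty(L^\infty)}\lesssim\mu_0^{\nu+1}$. By
\eqref{estL},
\[
  \lp{u_0uv}{L^1(L^2)}\lesssim\mu_0^{\nu+1}\mu^\nu(\lambda/\mu)^{1/2}
  \leqslant\mu_0^\nu\mu^\nu\lambda .
\]
Now use \eqref{L1L2} and
$\sum_{\kappa\lesssim\lambda}\kappa^{\nu-1}\lesssim\lambda^{\nu-1}$.
\end{proof}

\begin{proof}[Proof of \eqref{estL} and \eqref{estK}]
Let $Q$ run over the dyadic cubes of side $1/\mu$. By \eqref{bernstein} and
Lemma \ref{atoms},
\[
  \lp{u}{L^2(L^\infty)}\leqslant
  \Big\Vert\Big(\sum_Q\lp{u(t)}{L^\infty(Q)}^4\Big)^{1/4}\Big\Vert_{L^2_t}
  \lesssim\mu^{\nu+\frac12}.
\]
H\"older's inequality and Lemma \ref{atoms} then give
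\begin{align*}
  \lp{uv}{L^1(L^2)}&\lesssim\mu^{\nu+\frac12}\lp{v}{L^2(\ell^4_{1/\mu})}
  \lesssim\mu^{\nu+\frac12}\lambda^{1/2}\mu^{-1},\\
  \lp{uv}{L^1(\ell^\infty_r)}&\lesssim\mu^{\nu+\frac12}\lp{v}{L^2(\ell^4_r)}
  \lesssim\mu^{\nu+\frac12}\lambda^{1/2}r .
\end{align*}
The first line is \eqref{estL}. Using it for $r\geqslant1/\mu$, and the second
line for $r<1/\mu$, we find for $\kappa\sim\lambda$ that
\[
  \lp{uv}{K_\kappa}\lesssim\mu^\nu\sum_r
  \min\big\{(\mu r)^{1/2},(\mu r)^{-1/2}\big\}\lesssim\mu^\nu . \qedhere
\]
\end{proof}

Only \eqref{estV} remains.

\section{Interlude: A Bilinear Decomposition}

Fix signs $\iota_1,\iota_2,\iota_3\in\{\pm1\}$. On the region
$\frac14\leqslant|\eta|\leqslant4$, $|\xi|\geqslant16$, consider the resonance
function
\[
  \Phi(\eta,\xi)=\iota_1|\eta|+\iota_2|\xi|-\iota_3|\xi+\eta| .
\]
We decompose according to its size. Let $\beta_1=1-\varphi$, and let
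$\beta_R(\tau)=\varphi(\tau/4)-\varphi(\tau)$ for $R\geqslant2$. For
$R\geqslant1$ define
\[
  m_R=\chi(\eta)\,\mathbf 1_{|\xi|\geqslant16}\,\beta_R(R^2\Phi),\qquad
  q_R=\frac{m_R}{i\Phi}.
\]

\begin{lem}[Resonance decomposition]\label{resonance}
Let $f,g\in L^2$ have frequencies $1$ and $\lambda\geqslant32$ respectively.
Then $fg=\sum_{R\geqslant1}T_{m_R}(f,g)$, and
\[
  \lp{T_{m_R}(f,g)}{L^2}+R^{-2}\lp{T_{q_R}(f,g)}{L^2}
  \lesssim R^{-\frac{n-1}2}\lp{f}{\ell^\infty_R}\lp{g}{L^2}.
\]
\end{lem}

\begin{proof}
On the region above, every $\eta$-derivative of $\Phi$ of positive order is
bounded uniformly in $\xi$. We claim that also
\begin{equation}\label{geometry}
  |\nabla_\eta\Phi|^2\lesssim|\Phi|,\qquad
  \big|\{\eta:|\Phi(\eta,\xi)|\leqslant8R^{-2}\}\big|\lesssim R^{1-n}.
\end{equation}
If $\iota_2\neq\iota_3$, then $|\Phi|\geqslant24$ and both claims are trivial.
Otherwise, after replacing $\Phi$ by $-\Phi$ if necessary, we may take
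$\iota_2=\iota_3=1$. Put $\zeta=\xi+\eta$ and $\omega=\iota_1\eta/|\eta|$.
Expanding $(|\xi|+\iota_1|\eta|)^2-|\zeta|^2$ and
$|\xi|^2-(|\zeta|-\iota_1|\eta|)^2$ gives
\[
  \iota_1\Phi
  =\frac{|\xi||\eta|}{|\xi|+|\zeta|+\iota_1|\eta|}
   \Big|\omega-\frac\xi{|\xi|}\Big|^2
  =\frac{|\zeta||\eta|}{|\xi|+|\zeta|-\iota_1|\eta|}
   \Big|\omega-\frac\zeta{|\zeta|}\Big|^2 .
\]
Both prefactors are comparable to $1$. The first expression gives the measure
bound. The second gives the gradient bound, because
$\nabla_\eta\Phi=\omega-\zeta/|\zeta|$.

For $R\geqslant2$ we have $|\Phi|\leqslant8R^{-2}$ on the support of $m_R$.
Hence, for every $R\geqslant1$, the $\eta$-support of $m_R$ has measure
$O(R^{1-n})$, and on it
\[
  |\partial_\eta^\alpha(R^2\Phi)|\lesssim R^{|\alpha|},\qquad
  1\leqslant|\alpha|\leqslant n .
\]
Indeed, the case $|\alpha|=1$, $R\geqslant2$ follows from \eqref{geometry}, and
the other cases only need the derivatives of $\Phi$ to be bounded. The
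functions $\beta_R(\tau)$ and $\beta_R(\tau)/\tau$ are bounded with all their
derivatives. By the chain rule, $m_R$ and $R^{-2}q_R$ satisfy the hypothesis of
Lemma \ref{bilinear} with $M\lesssim R^{-(n-1)/2}$. This proves the estimate.

Finally, $\sum_{1\leqslant R\leqslant R_0}\beta_R(R^2\Phi)=1-\varphi(R_0^2\Phi)$.
As $R_0\to\infty$ this tends boundedly to $1$ off the null set $\{\Phi=0\}$,
which gives the expansion of $fg$.
\end{proof}

\section{Inductive Estimates II: The $Low\times High$ Interaction}

\begin{proof}[Proof of \eqref{estV}]
The estimate is scale invariant, so we take $\mu=1$. Let $\iota_1$ and $\iota_2$
be the signs of $u$ and $v$. Let $\iota_3$ be either sign, and let $w$ be
compactly supported in time with $\lp{w}{V_{\iota_3}}\leqslant1$. We must show
that $|\langle uv,w\rangle|\lesssim1$. We may assume that $w$ has bounded Fourier
support, since $uv$ does. Write $L_j=\partial_t-i\iota_j|\nabla|$. By Lemma
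\ref{resonance},
\[
  \langle uv,w\rangle=\sum_{R\geqslant1}\langle T_{m_R}(u,v),w\rangle .
\]

Fix $R$, and write $m=m_R$ and $q=q_R$. Average $v$ along the free flow over a
time $R^2$:
\[
  v^R(t)=R^{-2}\int_0^{R^2}U_{\iota_2}(-\tau)\,v(t+\tau)\,d\tau .
\]
Then $L_2v^R(t)=R^{-2}\big(U_{\iota_2}(-R^2)v(t+R^2)-v(t)\big)$. Since
$\lp{v}{V_{\iota_2}}\lesssim1$ by Lemma \ref{atoms}, we have
\begin{equation}\label{average}
  \lp{v^R}{L^\infty(L^2)}\lesssim1,\qquad
  \lp{v-v^R}{L^2(L^2)}\lesssim R,\qquad
  \lp{L_2v^R}{L^2(L^2)}\lesssim R^{-1}.
\end{equation}
Define $w^R$ in the same way with the sign $\iota_3$. It has compact support in
time and satisfies the same bounds, with $L_3$ in place of $L_2$.

The functions $u$, $v^R$ and $w^R$ are locally absolutely continuous in time
with values in $L^2$, and they have bounded Fourier support. Since $m=i\Phi q$,
the product rule gives
\[
  L_3T_q(u,v^R)=T_m(u,v^R)+T_q(L_1u,v^R)+T_q(u,L_2v^R).
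\]
Pair this identity with $w^R$. The operator $L_3$ is skew-adjoint, so
\begin{align*}
  \langle T_m(u,v),w\rangle
  ={}&\langle T_m(u,v-v^R),w\rangle+\langle T_m(u,v^R),w-w^R\rangle\\
  &-\langle T_q(u,L_2v^R),w^R\rangle-\langle T_q(u,v^R),L_3w^R\rangle\\
  &-\langle T_q(L_1u,v^R),w^R\rangle .
\end{align*}
We apply Lemma \ref{resonance} at each time, and then H\"older's inequality in
$t$. We use \eqref{average} and the bound
$\lp{u}{L^2(\ell^\infty_R)}\lesssim R$ from Lemma \ref{atoms}. Up to constants,
the terms on the three lines are bounded respectively by
\[
  R^{-\frac{n-1}2}\cdot R\cdot R,\qquad
  R^{2-\frac{n-1}2}\cdot R\cdot R^{-1},\qquad
  R^{2-\frac{n-1}2}\lp{L_1u}{L^1(\ell^\infty_R)} .
\]
Since $n\geqslant6$, we have $2-\frac{n-1}2\leqslant-\frac12$. Therefore
\[
  |\langle uv,w\rangle|\lesssim\sum_{R\geqslant1}R^{-1/2}
  \big(1+\lp{L_1u}{L^1(\ell^\infty_R)}\big)
  \lesssim1+\lp{L_1u}{K_1}\lesssim1 .
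\]
This proves Proposition \ref{dyadic}, and with it Theorems \ref{WP} and
\ref{scat}.
\end{proof}

\end{document}
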